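\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\qj}{\mathsf{j}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}

\begin{document}
\title{A Short Proof of Diversity Two for Alamouti-coded Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference alignment raises the rate of a wireless network, and space-time coding raises its reliability. Li and Jafarkhani combined the two in the two-user X channel with two antennas at each node. Their main theorem states that a scheme with the maximum degree of freedom gain $\frac83$ has diversity gain $2$ under symbol-by-symbol decoding. We give a short, self-contained proof of this theorem. In quaternion notation the decoder sees a scalar channel. Because the adjugate of a $2\times2$ Gaussian matrix is again Gaussian, the power gain of this channel is a $\mathrm{Beta}(2,2)$ variable times an independent weighted mean of two Gamma variables. Markov's inequality and convexity then determine the diversity gain, both for outage and for the bit error rate. A brief additional estimate excludes logarithmic factors.
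\end{abstract}

\section{Introduction}
At high signal-to-noise ratio (SNR), a transmission scheme is commonly judged by two exponents. The degree of freedom (DoF) gain describes how fast its rate can grow with power. It belongs to \emph{the long-term regime}, in which codes are long and rates adapt to the channel. The diversity gain describes how fast its bit error rate (BER) falls. It belongs to \emph{the short-term regime}, in which the constellation is fixed. In the two-user X channel with two antennas per node, the largest DoF gain is $\frac83$, and interference alignment (IA) attains it \cite{JaSh}.

Li, Jafarkhani, and Jafar \cite{LJJ} built Alamouti codes \cite{Ala} into the alignment, and Li and Jafarkhani developed the method in \cite{LJ}. Following \cite{GR}, we call it \emph{the LJJ scheme}. The main result \cite[Theorem~2]{LJ} is that this maximum-rate scheme has diversity gain $2$ with a zero-forcing (ZF), symbol-by-symbol receiver. The difficulty comes from the beamformer, a normalized inverse of a cross channel, which can be badly conditioned. The analysis in \cite{LJ} fixes the beamformers, averages over the direct channel, and must then estimate the mean inverse determinant of a random covariance matrix.

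We average in the opposite order. Apart from a phase, the normalized inverse of a $2\times2$ Gaussian matrix is uniformly distributed on a sphere. Averaging over the beamformer first therefore amounts to projecting a random unit vector of $\mathbb{R}^8$ onto $\mathbb{R}^4$. This leads to the following contributions.
\begin{enumerate}
\item We prove that the diversity gain of the LJJ scheme is exactly $2$, for the transmitter, receiver, and fading model of \cite{LJ}. The proof needs no eigenvalue distribution, determinant inequality, or series expansion, and it treats the BER directly.
\item With one more estimate, we show that the outage probability at threshold $\epsilon$ is $\Theta(\epsilon^2)$. This is the finer order asserted within the proof in \cite{LJ}, two steps of which need correction.
\end{enumerate}

Several ingredients are known. The quaternion description of the Alamouti code is classical, see for example \cite{SRS}, and it was applied to the design of IA precoders in \cite{FSL}. For two Alamouti users in a multi-access channel, the SNR after ZF was expressed through a norm and an angle in \cite{SCH}, and was shown in \cite{KJ} to be chi-square under i.i.d.\ Rayleigh fading. The beamformed channels considered here are not of that type. A Beta law for an Alamouti code behind a spherically distributed beamformer also occurs in multicasting \cite{WMS}. What we add is the observation that the alignment beamformer itself has this symmetry, and the factorization that follows.

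Later work on the LJJ scheme addresses other questions. Ganesan and Rajan \cite{GR} prove its DoF gain for general continuous fading and extend it to four antennas. Ganesan and Srinath \cite{GS} obtain diversity at least $M+1$ with $M$ antennas, and Kim, Kang, and Choi \cite{KKC} study the diversity-multiplexing tradeoff of a switched variant. These diversity results concern joint decoders, so they do not imply the theorem for the symbol-by-symbol receiver. For that receiver, the original argument is the only earlier one we know.

Section~\ref{sec-model} recalls the channel and the LJJ transmitter. Section~\ref{sec-X} reduces the receiver to a scalar channel and states the results. Section~\ref{sec-cell} treats the cellular uplink, and Section~\ref{sec-concl} concludes. Appendices~\ref{app-lemma} and~\ref{app-main} prove the main theorem, and Appendix~\ref{app-sharp} proves the refinement.

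\textbf{Notations:} The symbols $\mb{A}^{\mathrm T}$, $\mb{A}^*$, and $\|\mb{A}\|$ stand for the transpose, conjugate transpose, and Frobenius norm, and $\preceq$ is the positive semidefinite order. A matrix is \emph{standard Gaussian} if its entries are i.i.d.\ $\mathcal{CN}(0,1)$. The squared norm $\xi$ of a standard Gaussian vector in $\mathbb{C}^n$ is a $\mathrm{Gamma}(n)$ variable, with density $x^{n-1}e^{-x}/\Gamma(n)$. Hence $\E\xi^{-a}=\Gamma(n-a)/\Gamma(n)$ for $a<n$, and this mean is infinite for $a\ge n$.

A quaternion $q\in\mathbb{H}$ is written $q=q_1+q_2\qj$ with $q_1,q_2\in\mathbb{C}$, where $\qj^2=-1$ and $\qj\lambda=\lambda^*\qj$ for $\lambda\in\mathbb{C}$. Its conjugate is $q^*=q_1^*-q_2\qj$, its coordinate vector is $[q]=(q_1,q_2)^{\mathrm T}$, and $|q|=\|[q]\|$. Right multiplication by $q$ acts on coordinates as $|q|$ times a unitary matrix:
\begin{align}\label{eq-M}
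[pq]=\mb{M}(q)[p],\qquad
\mb{M}(q)=\begin{bmatrix}q_1&-q_2^*\\ q_2&q_1^*\end{bmatrix}.
\end{align}

\section{Previous Alamouti-coded Alignment in Two-user X Channels}\label{sec-model}
There are two transmitters, indexed by $\ell$, and two receivers, indexed by $i$. Every node has two antennas. Over three channel uses, Receiver $i$ observes
\begin{align}
\mb{Y}^{[i]}=\mb{X}^{[1]}\mb{H}^{[1i]}+\mb{X}^{[2]}\mb{H}^{[2i]}+\mb{W}^{[i]},
\end{align}
where $\mb{X}^{[\ell]}\in\mathbb{C}^{3\times2}$ is the block sent by Transmitter $\ell$. The four $2\times2$ channels $\mb{H}^{[\ell i]}$ and the two $3\times2$ noise matrices $\mb{W}^{[i]}$ are independent and standard Gaussian. Each transmitter knows its two outgoing channels, and the receivers know all four. The channels are almost surely invertible.

Transmitter $\ell$ has two symbols $s_1^{[\ell i]},s_2^{[\ell i]}$ of mean power $P$ for Receiver $i$. In the short-term regime they are drawn independently and uniformly from $\sqrt{P}\,\mathcal{S}$, where $\mathcal{S}$ is a fixed finite constellation with unit mean power and at least two points. With $\bar i=3-i$, define the Alamouti blocks and the beamformers by
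\begin{align}
\mb{S}^{[\ell i]}=\begin{bmatrix}s_1^{[\ell i]}&s_2^{[\ell i]}\\ -s_2^{[\ell i]*}&s_1^{[\ell i]*}\end{bmatrix},\qquad
\mb{V}^{[\ell i]}=\frac{(\mb{H}^{[\ell\bar i]})^{-1}}{\|(\mb{H}^{[\ell\bar i]})^{-1}\|}.
\end{align}
The LJJ scheme transmits
\begin{align}
\mb{X}^{[\ell]}=\sqrt{\tfrac34}\sum_{i=1}^2\mb{E}_i\mb{S}^{[\ell i]}\mb{V}^{[\ell i]},\qquad
\mb{E}_1=\begin{bmatrix}1&0\\0&1\\0&0\end{bmatrix},\quad
\mb{E}_2=\begin{bmatrix}0&0\\0&1\\1&0\end{bmatrix}.
\end{align}
The transmitters play symmetric roles, and reversing the three time slots exchanges the receivers. It is therefore enough to study the link from Transmitter 1 to Receiver 1. From now on, $\mb{S},\mb{V},\mb{H},s_k$ carry the implicit superscript $[11]$, and $\mb{S}',\mb{V}',\mb{H}',s'_k$ carry $[21]$. Note that $\mb{V},\mb{H},\mb{V}',\mb{H}'$ are independent, since they come from four different channels.

\section{Quaternion Analysis for X Channels}\label{sec-X}
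We first rewrite the receiver of \cite{LJ} without changing it. We then state the results and compare the two analyses.

\subsection{The receiver as a scalar channel}
\subsubsection{Step 1: Cancel the symbols meant for Receiver 2}
Each product $\mb{V}^{[\ell2]}\mb{H}^{[\ell1]}$ is a real multiple of $\mb{I}_2$. The unwanted symbols thus add to $\mb{Y}^{[1]}=(y_{tm})$ a matrix whose rows have the form $(0,0)$, $(-a_2^*,a_1^*)$, $(a_1,a_2)$. The third row of $\mb{Y}^{[1]}$ contains no desired signal, and the receiver forms
\begin{align}\label{eq-Z}
\mb{Z}=\begin{bmatrix}y_{11}&y_{12}\\ y_{21}+y_{32}^*&y_{22}-y_{31}^*\end{bmatrix}
=\sqrt{\tfrac34}\,(\mb{S}\mb{V}\mb{H}+\mb{S}'\mb{V}'\mb{H}')+\mb{N}.
\end{align}
The entries of $\mb{N}$ are independent, with law $\mathcal{CN}(0,1)$ in the first row and $\mathcal{CN}(0,2)$ in the second.

\subsubsection{Step 2: Cancel the symbols of Transmitter 2}
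Let $\mb{e}=(1,-\qj)$. Left multiplication by $\mb{e}$ maps a complex column $(x_1,x_2)^{\mathrm T}$ to $x_1-x_2^*\qj$, and is a real-linear isometry from $\mathbb{C}^2$ onto $\mathbb{H}$. Put $s=s_1+s_2\qj$ and $s'=s_1'+s_2'\qj$. Since
\[
\mb{e}\mb{S}=(s_1+s_2\qj,\ s_2-s_1\qj)=s\,\mb{e},
\]
equation \eqref{eq-Z} becomes
\begin{align}
\mb{z}=\mb{e}\mb{Z}=\sqrt{\tfrac34}\,(s\,\mb{e}\mb{V}\mb{H}+s'\,\mb{b})+\mb{n},\qquad
\mb{b}=\mb{e}\mb{V}'\mb{H}',\quad \mb{n}=\mb{e}\mb{N}.
\end{align}
The entries $b_1,b_2$ of $\mb{b}$ are nonzero because $\mb{V}'\mb{H}'$ is invertible. Let $\mb{u}=(u_1,u_2)^{\mathrm T}$ be the vector $(b_1^{-1},-b_2^{-1})^{\mathrm T}$ divided by its norm. Then $\mb{b}\mb{u}=0$, and we obtain the scalar channel
\begin{align}\label{eq-scalar}
\mb{z}\mb{u}=\sqrt{\tfrac34}\,s\,g+\mb{n}\mb{u},\qquad g=\mb{e}\mb{V}\mb{H}\mb{u}.
\end{align}
By \eqref{eq-M}, $[\mb{z}\mb{u}]$ is a positive multiple of
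\[
\frac{\mb{M}(b_1)^*[z_1]}{\|\mb{M}(b_1)\|^2}-\frac{\mb{M}(b_2)^*[z_2]}{\|\mb{M}(b_2)\|^2},
\]
which is the interference cancellation rule of \cite{NSC} used in \cite{LJ}.

Given the channels, $[\mb{n}\mb{u}]$ is circularly symmetric Gaussian with covariance
\begin{align}\label{eq-noise}
\mb{\Sigma}=\sum_{m=1}^2\mb{M}(u_m)\diag(1,2)\mb{M}(u_m)^*,\qquad \mb{I}_2\preceq\mb{\Sigma}\preceq2\mb{I}_2,
\end{align}
where the bounds follow from $|u_1|^2+|u_2|^2=1$. The receiver next applies the matched filter $\mb{M}(g)^*$. Up to scaling, this is right multiplication by $g^{-1}$; Lemma~\ref{lem} shows that $g\ne0$ almost surely. The two coordinates of $\sqrt{4/3}\,\mb{z}\mb{u}g^{-1}$ are, given the channels,
\begin{align}\label{eq-stat}
s_k+\nu_k,\qquad \nu_k\sim\mathcal{CN}(0,\sigma_k^2),\qquad
\frac{4}{3|g|^2}\le\sigma_k^2\le\frac{8}{3|g|^2}.
\end{align}
Each is decoded to the nearest constellation point. For phase-shift keying, this is the correlation rule of \cite{LJ}.

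\subsection{Performance analysis}
In \cite{LJ}, diversity is defined by the slope of the BER and is computed from the outage probability of the \emph{instantaneous normalized receive SNR}. For the symbol $s_k$, this SNR is $\gamma_k=\frac34\mb{m}_k^*\mb{\Sigma}^{-1}\mb{m}_k$, where $\mb{m}_k$ is the $k$th column of $\mb{M}(g)$. It is unaffected by our normalization of $\mb{u}$. Since $\|\mb{m}_k\|=|g|$, \eqref{eq-noise} gives
\begin{align}\label{eq-gamma}
\tfrac38|g|^2\le\gamma_k\le\tfrac34|g|^2.
\end{align}
Let $P_{\mathrm b}$ be the BER of $s_k$ under any fixed bit labeling, averaged over the channels. We prove \cite[Theorem~2]{LJ} in both senses.

\begin{theorem}\label{thm-main}
In the double-antenna $2\times2$ X channel, every symbol of the LJJ scheme has diversity gain exactly $2$ under symbol-by-symbol decoding:
\[
\lim_{\epsilon\to0}\frac{\log\Pr(\gamma_k<\epsilon)}{\log\epsilon}
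=-\lim_{P\to\infty}\frac{\log P_{\mathrm b}}{\log P}=2.
\]
\end{theorem}
\begin{IEEEproof}
The argument is given in Appendices~\ref{app-lemma} and~\ref{app-main}.
\end{IEEEproof}

The exponent has a geometric meaning. Cancelling Transmitter 2 leaves the channel vector $\mb{H}\mb{u}\in\mathbb{H}^2$. The beam $\mb{e}\mb{V}$ was chosen for the sake of the other receiver, so its direction is random relative to this vector. A deep fade occurs when the two are nearly orthogonal. Orthogonality over $\mathbb{H}$ consists of four real equations, and meeting each to within $\sqrt\epsilon$ has probability of order $\epsilon^2$.

Theorem~\ref{thm-main} leaves room for a factor such as $\log(1/\epsilon)$. The next result rules this out.

\begin{theorem}\label{thm-sharp}
In the same setting, $\Pr(\gamma_k<\epsilon)=\Theta(\epsilon^2)$ as $\epsilon\to0$, and $P_{\mathrm b}=\Theta(P^{-2})$ as $P\to\infty$.
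\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app-sharp} supplies the one further estimate required.
\end{IEEEproof}

The scalar channel also gives the long-term statement \cite[Theorem~3]{LJ}.

\begin{theorem}\label{thm-dof}
With Gaussian codebooks, the LJJ scheme almost surely attains the maximum DoF gain $\frac83$.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq-stat}, each of the eight streams supports the rate $\log(1+\frac38P|g|^2)$ per block, where $g$ is the gain of its link. As $g\neq0$ almost surely, this rate is $\log P+O(1)$. A block lasts three channel uses, so the DoF gain is $\frac83$. The X channel with $M$ antennas per node has at most $\frac{4M}{3}$ DoF \cite{JaSh}, so this value is maximal.
\end{IEEEproof}

\subsection{Comparison with the previous analysis}
The argument in \cite[Appendix~D]{LJ} computes the covariance matrix $\mb{\Phi}$ of the projected channel given $\mb{V},\mb{V}',\mb{H}'$. It writes down a generalized chi-square density and expands its integral to second order. It then bounds $\E(\det\mb{\Phi})^{-1}$ through a determinant inequality for sums of Hermitian matrices, Hadamard's inequality, and a Wishart eigenvalue density. The passage from outage to BER is cited. Our proof of Theorem~\ref{thm-main} uses none of these steps.

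Two of them also need correction in the arXiv version, which is the one we consulted. First, the density presumes a circularly symmetric channel vector. Given $\mb{V}$, however, the coordinates of each entry $q$ of $\mb{e}\mb{V}\mb{H}$ satisfy $\E q_1q_2=-(\mb{V}\mb{V}^*)_{12}$, which is almost surely nonzero. Second, the chain of upper bounds ends with $\E(\det\mb{V}\mb{V}^*)^{-1}<2+\frac4\pi$. This cannot hold, because $\mb{V}\mb{V}^*$ has trace $1$ and hence determinant at most $\frac14$. Theorem~\ref{thm-sharp} shows that the order $\epsilon^2$ found in \cite{LJ} is nevertheless correct.

\section{Quaternion Analysis for Cellular Networks}\label{sec-cell}
The scheme is extended in \cite{LJ} to the interfering multi-access channel, with two cells and two users per cell. Each user sends one Alamouti block to its own base station, with the normalized inverse of its channel to the other base station as beamformer. Cell $i$ uses the time pattern $\mb{E}_i$. Step~1 then yields \eqref{eq-Z} again, with $\mb{V},\mb{H},\mb{V}',\mb{H}'$ of the same joint law. Hence Theorems~\ref{thm-main} and~\ref{thm-sharp} hold for this network with the same proofs. The broadcast scheme of \cite{LJ}, which is obtained by duality, is not treated here.

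\section{Conclusions}\label{sec-concl}
We have derived the diversity gain of the LJJ scheme from the factorization $|g|^2=\beta R$ of Lemma~\ref{lem}. The beamformer contributes the Beta variable $\beta$, whose outage exponent is $2$. The remaining channels contribute $R$, which has every negative moment of order below $2$ and so cannot lower that exponent. For Theorem~\ref{thm-main}, the only property of the other transmitter's fading that matters is its independence from $\mb{V}$ and $\mb{H}$. The argument is specific to two antennas, since the adjugate of a larger matrix is not linear in its entries.

\appendices
\section{A factorization lemma}\label{app-lemma}
\begin{lemma}\label{lem}
The gain in \eqref{eq-scalar} satisfies $|g|^2=\beta R$, where $\beta$ and $R$ are independent and almost surely positive, and
\[
\Pr(\beta<y)=3y^2-2y^3\quad(0\le y\le1),\qquad \E R=2,\qquad \E R^{-a}\le\Gamma(2-a)\quad(0<a<2).
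\]
\end{lemma}
\begin{IEEEproof}
Let $\mb{G}=\mb{H}^{[12]}$. Its adjugate is obtained by permuting its entries and changing two signs, so $\adj\mb{G}$ is standard Gaussian. From $\mb{G}^{-1}=\adj\mb{G}/\det\mb{G}$ we get
\[
g=\mb{v}\mb{H}_0\mb{u},\qquad
\mb{v}=\mb{e}\,\frac{\adj\mb{G}}{\|\adj\mb{G}\|},\qquad
\mb{H}_0=\frac{|\det\mb{G}|}{\det\mb{G}}\,\mb{H}.
\]
The row $\mb{v}$ is uniform on the unit sphere of $\mathbb{H}^2=\mathbb{R}^8$. For every fixed $\mb{G}$, the matrix $\mb{H}_0$ is standard Gaussian. Since $\mb{u}$ depends only on $\mb{V}'$ and $\mb{H}'$, the factors $\mb{v},\mb{H}_0,\mb{u}$ are independent.

Put $R=\|\mb{H}_0\mb{u}\|^2$. Fix $\mb{u}$, write it as $\mb{k}_1+\mb{k}_2\qj$ with $\mb{k}_1,\mb{k}_2\in\mathbb{C}^2$, and let $p=\|\mb{k}_1\|^2=1-\|\mb{k}_2\|^2$. Then
\begin{align}\label{eq-R}
R=\|\mb{H}_0\mb{k}_1\|^2+\|\mb{H}_0\mb{k}_2\|^2=p\,\xi+(1-p)\,\xi',
\end{align}
where $\xi$ and $\xi'$ are $\mathrm{Gamma}(2)$ variables, possibly dependent. Thus $R>0$ almost surely and $\E R=2$. By convexity of $x\mapsto x^{-a}$, we also have $\E R^{-a}\le\E\xi^{-a}=\Gamma(2-a)$.

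Now fix $\mb{H}_0$ as well, and put $\mb{x}=\mb{H}_0\mb{u}/\sqrt R$ and $\beta=|\mb{v}\mb{x}|^2$, so that $|g|^2=\beta R$. The real-linear map $\mb{v}\mapsto\mb{v}\mb{x}$ from $\mathbb{R}^8$ to $\mathbb{R}^4$ has orthonormal rows, because its adjoint $q\mapsto q\mb{x}^*$ preserves norms. By rotation invariance, $\beta$ is distributed as the sum of the squares of four of the eight real coordinates of $\mb{v}$. This is the $\mathrm{Beta}(2,2)$ law, with density $6y(1-y)$. The law does not depend on $(\mb{H}_0,\mb{u})$, so $\beta$ is independent of $R$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm-main}}\label{app-main}
Let $F(t)=\Pr(|g|^2<t)=\Pr(\beta<t/R)$. By Lemma~\ref{lem}, $\Pr(\beta<y)\ge y^2$ for $0<y\le1$, and $\Pr(\beta<y)\le3y^a$ for all $y>0$ and $0<a\le2$. Markov's inequality gives $\Pr(R\le4)\ge\frac12$. By independence,
\begin{align}\label{eq-F}
F(t)\ge\tfrac12\Pr(\beta<t/4)\ge\frac{t^2}{32}\quad(0<t\le4),\qquad
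F(t)\le3t^a\,\E R^{-a}\quad(t>0).
\end{align}
By \eqref{eq-gamma}, $\Pr(\gamma_k<\epsilon)$ lies between $F(4\epsilon/3)$ and $F(8\epsilon/3)$. Since $\E R^{-a}$ is finite for every $a\in(0,2)$, letting $\epsilon\to0$ and then $a\to2$ proves the first limit.

For the second limit, the BER is within a constant factor of the symbol error rate $P_{\mathrm s}$. Let $\delta$ and $\Delta$ be the smallest and largest distances between distinct points of $\mathcal{S}$. In \eqref{eq-stat}, $\eta=|\nu_k|^2/\sigma_k^2$ is a $\mathrm{Gamma}(1)$ variable independent of the channels. An error requires $|\nu_k|^2\ge\delta^2P/4$, and hence $|g|^2<11\eta/(\delta^2P)$. Conversely, an error occurs whenever the component of $\nu_k$ toward another constellation point exceeds $\Delta\sqrt P/2$. If $|g|^2<1/P$, then $\sigma_k^2>P$, and this event has probability at least $Q(\Delta/\sqrt2)$, where $Q$ is the standard normal tail. Therefore
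\begin{align}\label{eq-SER}
Q(\Delta/\sqrt2)\,F(1/P)\le P_{\mathrm s}\le\E F\!\left(\frac{11\eta}{\delta^2P}\right).
\end{align}
By \eqref{eq-F} and $\E\eta^a<\infty$, the left side is at least a positive constant times $P^{-2}$ for $P\ge1$, and the right side is $O(P^{-a})$ for every $a<2$. This proves the second limit. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm-sharp}}\label{app-sharp}
It suffices to show that $\E R^{-2}<\infty$, for then Appendix~\ref{app-main} applies with $a=2$.

Let $\mb{K}$ be the complex matrix with columns $\mb{k}_1,\mb{k}_2$, and let $\lambda_1\ge\lambda_2$ be the eigenvalues of $\mb{K}\mb{K}^*$. They sum to $1$. By \eqref{eq-R} and unitary invariance of $\mb{H}_0$,
\[
R=\|\mb{H}_0\mb{K}\|^2=\lambda_1\xi_1+\lambda_2\xi_2,
\]
where, given $\mb{K}$, the variables $\xi_1,\xi_2$ are independent $\mathrm{Gamma}(2)$. Multiplying the bounds $R\ge\xi_1/2$ and $R\ge2\sqrt{\lambda_1\lambda_2\xi_1\xi_2}$ gives $R^2\ge|\det\mb{K}|\,\xi_1^{3/2}\xi_2^{1/2}$. Hence
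\begin{align}\label{eq-R2}
\E R^{-2}\le\Gamma(\tfrac12)\Gamma(\tfrac32)\,\E|\det\mb{K}|^{-1}=\tfrac\pi2\,\E|\det\mb{K}|^{-1}.
\end{align}

To find $|\det\mb{K}|$, put $\mb{B}=\mb{V}'\mb{H}'$, so that $\mb{b}=\mb{e}\mb{B}$, and note that $\mb{u}=\mb{K}\mb{e}^*$. Since $\mb{b}\mb{u}=0$, the columns $\mb{b}^*/\|\mb{b}\|$ and $\mb{u}$ form an orthonormal basis of $\mathbb{H}^2$. Thus $\mb{b}^*\mb{b}/\|\mb{b}\|^2+\mb{u}\mb{u}^*=\mb{I}_2$. The entries of $\mb{e}^*\mb{e}-\mb{I}_2$ are real multiples of $\qj$, so discarding the components in $\mathbb{C}\qj$ leaves
\[
\mb{B}^*\mb{B}/\|\mb{B}\|^2+\mb{K}\mb{K}^*=\mb{I}_2.
\]
The first term therefore has eigenvalues $1-\lambda_1=\lambda_2$ and $1-\lambda_2=\lambda_1$. Write $D(\mb{A})=|\det\mb{A}|/\|\mb{A}\|^2$ for a $2\times2$ matrix $\mb{A}$. Then
\[
|\det\mb{K}|=D(\mb{B})\ge D(\mb{V}')D(\mb{H}')=D(\mb{H}^{[22]})D(\mb{H}^{[21]}),
\]
by submultiplicativity of the norm and the adjugate formula for $\mb{V}'$.

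Finally, let $\mb{A}$ be a standard Gaussian $2\times2$ matrix. Gram--Schmidt orthogonalization shows that $|\det\mb{A}|^2$ is a product of independent $\mathrm{Gamma}(2)$ and $\mathrm{Gamma}(1)$ variables, so $\E|\det\mb{A}|^{-1}=\Gamma(\frac32)\Gamma(\frac12)=\frac\pi2$. The ratio $D(\mb{A})$ depends only on the direction of $\mb{A}$, and is thus independent of the $\mathrm{Gamma}(4)$ variable $\|\mb{A}\|^2$. It follows that
\[
\E D(\mb{A})^{-1}=\frac{\E|\det\mb{A}|^{-1}}{\E\|\mb{A}\|^{-2}}=\frac{3\pi}{2}.
\]
As $\mb{H}^{[22]}$ and $\mb{H}^{[21]}$ are independent, \eqref{eq-R2} gives $\E R^{-2}\le\frac\pi2\left(\frac{3\pi}{2}\right)^2<\infty$. \hfill$\blacksquare$

\end{document}
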